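\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Vier}{\mathfrak{V}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title{Exceptional groups and the Hasse principle for maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The embeddings of a torus with a given root system into a simple group are
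the rational points of a homogeneous space. We settle the Hasse principle
for these spaces when the group is an exceptional group over a number
field, and we do the same for all homogeneous spaces with connected
stabilizers of maximal rank. The principle holds in types $G_2$, $F_4$,
$E_6$, $E_8$ and ${}^6D_4$. It fails in types ${}^3D_4$ and $E_7$, where we
give explicit necessary and sufficient conditions for a rational point.
\end{abstract}
\maketitle

\section{Introduction}

Every maximal torus of a simple algebraic group $G$ carries a root system,
on which the Galois group of the base field acts. One may prescribe this
action and look for a torus of $G$ which realizes it. Over a number field
$k$ the basic question is whether a solution exists as soon as there is one
over every completion of $k$. For classical groups the question was studied
by Prasad and Rapinchuk \cite{PR10}, who found that the answer can be
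negative, and it was settled by Bayer-Fluckiger, Lee and Parimala
\cite{BLP}. For arbitrary $G$, Lee \cite{Lee} showed that the only
obstruction lies in the second Tate--Shafarevich group of the torus, and
that it vanishes in type $C$ and for tori which are anisotropic at a finite
place. Among the exceptional groups, type $G_2$ is treated in \cite{BGL},
type $F_4$ by Fiori and Scavia \cite{FS}, and many cases of the outer forms
of type $D_4$ by Fiori \cite{Fiori}.

In this paper we answer the question for all exceptional groups, including
all trialitarian groups. We consider more generally the homogeneous spaces
$X$ of $G$ whose geometric stabilizers are connected and contain a maximal
torus, for instance semisimple conjugacy classes. If $G$ has type $G_2$,
$F_4$, $E_6$, $E_8$ or ${}^6D_4$, then every such $X$ satisfies the Hasse
principle. In type ${}^3D_4$ the principle can fail for exactly one Galois
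action on the roots, with group $\ZZ/2\times\Alt_4$, and the obstruction is
a sum of local invariants of the Allen algebra. It follows that for every
cyclic cubic extension of $k$ there are a trialitarian group $G$ and a torus
which embeds in $G$ everywhere locally but is not isomorphic to any maximal
torus of $G$. In type $E_7$ the principle also fails. Here there is one
reciprocity condition for each of certain subsystems of type $D_6+A_1$ or
$2A_3+A_1$.

In Section~2 we attach to $X$ a finite group of automorphisms of the root
system, using a theorem of Gille and Raghunathan. In Section~3 we turn
Borovoi's obstruction into a family of reciprocity conditions indexed by
points of the space spanned by the roots. The types with trivial center,
among them $E_8$, follow at once from these known theorems. The description
of the obstruction by duality is in the spirit of the work of Langlands and
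Kottwitz on the stable trace formula \cite{Kottwitz}. In Section~4 we move
the points to vertices of an alcove and deal with $E_6$. Section~5 is
concerned with triality and the last section with $E_7$.

\section{Homogeneous spaces and root systems}

Throughout, $k$ is a number field and $\GG=\Gal(\bar k/k)$. For each place
$v$ we choose a decomposition group $\GG_v\subset\GG$. Let $G$ be an
absolutely almost simple, simply connected $k$-group with center $Z$. It is
the twist ${}_zG_0$ of a quasi-split group $G_0$ by a cocycle $z$ with
values in $G_0/Z$. The coboundary of $z$ is a class
\[
t\in H^2(k,Z),
\]
which is the Tits class of $G$ up to sign.

We say that a homogeneous space $X$ of $G$ has \emph{maximal rank} if the
stabilizer of a point of $X(\bar k)$ is connected and contains a maximal
torus. This property is not affected by passing to an isogenous group, so
nothing is lost by taking $G$ simply connected. The center acts trivially on
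such a space. Hence $X={}_zX_0$ for a homogeneous space $X_0$ of $G_0$ of
maximal rank.

\subsection{The quasi-split form}
Let $T_0$ be a maximal torus of a Borel $k$-subgroup of $G_0$, and let $N_0$
be its normalizer.

\begin{thm}[Gille \cite{Gille}, Raghunathan \cite{Rag}]\label{thm:GR}
Every class in $H^1(k,N_0/T_0)$ lifts to a class in $H^1(k,N_0)$ whose image
in $H^1(k,G_0)$ is trivial.
\end{thm}

Thus every continuous action of $\GG$ on the root system which induces the
given action on the Dynkin diagram is realized by a maximal torus of $G_0$.
Since $N_0/T_0$ is the group of $G_0$-automorphisms of $G_0/T_0$, the
theorem also says that a homogeneous space of $G_0$ has a rational point if
its geometric stabilizers are maximal tori.

\begin{prop}\label{prop:point}
The space $X_0$ has a rational point.
\end{prop}

\begin{proof}
Consider the triples $(x,B,T)$ over $\bar k$, where $x\in X_0(\bar k)$, $B$
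is a Borel subgroup of the stabilizer of $x$, and $T$ is a maximal torus of
$B$. The group $G_0(\bar k)$ permutes them transitively, and the stabilizer
of $(x,B,T)$ is $T$. They are therefore the points of an affine homogeneous
space, which descends to a $k$-variety $Y$ with a morphism $Y\to X_0$. By
Theorem~\ref{thm:GR}, $Y$ has a rational point.
\end{proof}

We may thus write
\[
X={}_z(G_0/H)
\]
with a connected $k$-subgroup $H$ containing a maximal $k$-torus $T$ of
$G_0$. For a field $F\supset k$, the set $X(F)$ is nonempty if and only if
the class of $z$ over $F$ comes from $H^1(F,H/Z)$; see \cite[I, \S5.4]{Serre}.

\subsection{The Galois action on the roots}
Let $\Phi$ be the root system of $T$ in $G_0$, with Weyl group $W$, root
lattice $Q$ and weight lattice $P$, and put $V=P\otimes\QQ$. The character
groups of $T$ and $Z$ are $P$ and $P/Q$. Let $\rho\colon\GG\to\Aut(\Phi)$ be
the Galois action. The Weyl group $W_H$ of $H$ is a subgroup of $W$
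generated by reflections and normalized by $\rho(\GG)$. We set
\[
\Gamma=W_H\cdot\rho(\GG),\qquad \Gamma_v=W_H\cdot\rho(\GG_v).
\]
The image of $\Gamma$ in $\Aut(\Phi)/W$ is the group through which $\GG$
acts on the Dynkin diagram. By Chebotarev's theorem every element of
$\Gamma$ is conjugate to an element of some $\Gamma_v$. Restriction to $T$
identifies the character group of $H$ with $M=P^{W_H}$.

\begin{example}\label{ex:embeddings}
1) If $H=T$, then $X$ is the variety of embeddings $T\to G$ which are
conjugate over $\bar k$ to the inclusion $T\to G_0$. These are the oriented
embeddings of \cite{Lee}, and $\Gamma$ is the Galois group of the splitting
field of $T$. For $G_2$, $F_4$, $E_7$ and $E_8$ we have $\Aut(\Phi)=W$, and
every embedding which respects the roots is oriented. For $E_6$ we have
$\Aut(\Phi)=W\times\{\pm1\}$, and such an embedding becomes oriented after
composing it, if necessary, with the inversion of $T$. So the orientation
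matters only in type $D_4$ among the exceptional types.

2) A semisimple conjugacy class of $G$ which is defined over $k$ is a
homogeneous space of maximal rank, because centralizers of semisimple
elements are connected \cite[Theorem~8.1]{Steinberg}.
\end{example}

\section{Cohomology}

Let $S$ be the quotient torus of $H$ with character group $M$, let $Z'$ be
the image of $Z$ in $S$, and put $M'=M\cap Q$. We have exact sequences, dual
to each other,
\[
1\to Z'\to S\to S'\to1,\qquad 0\to M'\to M\to M/M'\to0 .
\]
Denote by $t'\in H^2(k,Z')$ and $\delta\in H^2(k,S)$ the images of $t$. If
$X(F)\neq\emptyset$, then $z$ comes from $H^1(F,H/Z)$, so that $t'_F$ is the
coboundary of a class in $H^1(F,S')$. Thus
\begin{equation}\label{eq:necessary}
X(F)\neq\emptyset\quad\Longrightarrow\quad\delta_F=0 .
\end{equation}

\begin{thm}[Borovoi {\cite[Proposition~6.5 and \S7]{Borovoi}}]\label{thm:B}
If $X(k_v)\neq\emptyset$ for all places $v$ and $\delta=0$, then
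$X(k)\neq\emptyset$.
\end{thm}

Borovoi proves this for any homogeneous space of $G$ with connected
stabilizers, with the toric part of Springer's class in place of $\delta$.
In our situation the two classes agree up to sign. Indeed, if
$\tilde z_\sigma\in G_0(\bar k)$ lifts $z_\sigma$, then $\sigma$ moves the
base point of $X(\bar k)$ by $\tilde z_\sigma$. Springer's cocycle is
therefore the coboundary of $\tilde z$, which represents $t$.

\begin{cor}\label{cor:E8}
If $G$ has type $G_2$, $F_4$ or $E_8$, every homogeneous space of maximal
rank satisfies the Hasse principle.
\end{cor}

\begin{proof}
We have $Z=1$, hence $\delta=0$.
\end{proof}

\subsection{Reciprocity conditions}
Assume in this subsection that $X(k_v)\ne\emptyset$ for all $v$. If the class
of $\omega\in P$ in $P/Q$ is fixed by $\GG_v$, it is a character of $Z$ over
$k_v$ and yields a Tits algebra $\omega(t)\in\Br(k_v)$. If $\omega$ itself is
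fixed by $\Gamma_v$, it is a character of $S$ over $k_v$. By
\eqref{eq:necessary} we then have
\begin{equation}\label{eq:local}
\omega(t)=0\ \text{ in }\Br(k_v)\qquad\text{for }\omega\in P^{\Gamma_v}.
\end{equation}

We call $x\in V$ \emph{trivial on} a subgroup $D\subset\Aut(\Phi)$ if
$x\in V^D+P$, that is, if $D$ fixes some vector of $x+P$. Let $\XX$ be the
group of all $x\in V^{W_H}$ which are trivial on every $\Gamma_v$ and satisfy
\begin{equation}\label{eq:Q}
\gamma x-x\in Q\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
An element of $\XX$ is trivial on every cyclic subgroup of $\Gamma$. For
$x\in\XX$ choose $\omega_v\in P$ with $x-\omega_v\in V^{\Gamma_v}$. Then
$\omega_v\in M$, and $\omega_v$ is fixed by $\GG_v$ modulo $Q$. We define
\begin{equation}\label{eq:r}
r(x)=\sum_v\inv_v\omega_v(t)\in\QQ/\ZZ .
\end{equation}
The sum is finite, since $t$ vanishes at almost all places. By
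\eqref{eq:local} it does not depend on the choice of the $\omega_v$. Hence
$r$ is a homomorphism. It is killed by the order of $P/Q$, and $r(x)$ does
not change when a vector of $V^\Gamma$ is added to $x$.

\begin{prop}\label{prop:criterion}
The space $X$ has a rational point if and only if $r(x)=0$ for all
$x\in\XX$.
\end{prop}

\begin{proof}
We use the duality theorems of Tate and Nakayama and of Poitou and Tate, see
\cite[I, \S2 and \S4]{Milne}.

We first check that a class in $H^2(k,Z')$ which is everywhere locally
trivial is trivial. By duality it suffices to prove the same for
$H^1(k,M/M')$. Let $L$ be the splitting field of $P/Q$. A locally trivial
class in $H^1(k,M/M')$ is inflated from $\Gal(L/k)$. If this group is cyclic
it is a decomposition group, and the class is zero. Otherwise $G$ has type
${}^6D_4$. Then the normal subgroup of order $3$ of $\Gal(L/k)$ has no
nonzero fixed vector in the $2$-group $M/M'$, so $H^1(L/k,M/M')=0$.

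Every class $c$ in the finite group $H^1(k,M')$ is given by a cocycle
$\sigma\mapsto\sigma x-x$, where $x\in V^{W_H}$ satisfies \eqref{eq:Q}. The
image of $c$ in $H^1(k_v,M)$ is zero if and only if $x$ is trivial on
$\Gamma_v$. In that case $c_v$ is the coboundary of the class of $\omega_v$
in $M/M'$. Choose $a_v\in H^1(k_v,S')$ with coboundary $t'_v$, almost all
zero, and consider the character
\[
\chi(c)=\sum_v\inv_v(a_v\cup c_v)
\]
of $H^1(k,M')$. The compatibility of cup products with coboundaries gives
$\chi(c)=\pm r(x)$ for $x\in\XX$.

If $X(k)\ne\emptyset$, then $\delta=0$ and the $a_v$ can be taken to come from
a global class. Then $\chi=0$, so $r=0$.

Conversely, suppose that $r=0$. Then $\chi$ vanishes on the kernel of
\[
H^1(k,M')\to\prod_vH^1(k_v,M),
\]
so it is induced by a character of a finite subproduct. By local duality
this character is given by classes $b_v\in H^1(k_v,S)$, almost all zero.
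Subtracting the image of $b_v$ from $a_v$ does not change the coboundary of
$a_v$, and it makes $\chi$ zero. The sequence
\[
H^1(k,S')\to\bigoplus_vH^1(k_v,S')\to\Hom\bigl(H^1(k,M'),\QQ/\ZZ\bigr)
\]
is exact, so the $a_v$ now come from a class $a\in H^1(k,S')$. The coboundary
of $a$ agrees with $t'$ at all places, hence equals $t'$. Thus $\delta=0$,
and Theorem~\ref{thm:B} applies.
\end{proof}

\begin{lem}\label{lem:trivial}
Let $x\in\XX$. If $nx$ is trivial on $\Gamma$ for some integer $n$ prime to
the order of $P/Q$, then $r(x)=0$.
\end{lem}

\begin{proof}
Let $nx-\omega\in V^\Gamma$ with $\omega\in P$. By \eqref{eq:Q} the class of
$\omega$ in $P/Q$ is fixed by $\GG$, so $\omega(t)\in\Br(k)$. We may compute
$r(nx)$ with $\omega_v=\omega$ for all $v$, and the reciprocity law gives
$r(nx)=0$.
\end{proof}

\subsection{Groups with prescribed local behavior}
The counterexamples will be built with the following statement.

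\begin{prop}\label{prop:construct}
Let $T$ be a maximal torus of $G_0$, and let $H=T$. Suppose that
$t\in H^2(k,Z)$ vanishes at the real places and satisfies \eqref{eq:local} at
the finite places. Then $t$ is the coboundary of a cocycle $z$ such that
${}_z(G_0/T)$ has points over all completions of $k$.
\end{prop}

\begin{proof}
We use three facts from \cite[Theorems~6.4, 6.6 and 6.20]{PR94}. The
coboundary $H^1(k,G_0/Z)\to H^2(k,Z)$ is surjective. For a simply connected
group $G$ we have $H^1(k_v,G)=1$ at finite places. Finally $H^1(k,G)$ maps
onto the product of the sets $H^1(k_v,G)$ over the real places.

Choose $z$ with coboundary $t$. By the third fact, after twisting by a class
in $H^1(k,{}_zG_0)$, we may assume that $z$ is trivial at the real places.
Let $v$ be finite. By local duality, \eqref{eq:local} says that $t_v$ has
trivial image in $H^2(k_v,T)$, so $t_v$ is the coboundary of a class in
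$H^1(k_v,T/Z)$. By the second fact, the coboundary is injective on
$H^1(k_v,G_0/Z)$. Hence $z_v$ comes from $H^1(k_v,T/Z)$.
\end{proof}

\section{Vertices and the Weyl group of $E_6$}

From now on $\Phi$ is simply laced, and roots have square length $2$. The
hyperplanes $(\alpha,y)=n$, for $\alpha\in\Phi$ and $n\in\ZZ$, divide
$V\otimes\mathbb R$ into alcoves, and $W\ltimes Q$ is the affine Weyl group.
For a vertex $y$ of an alcove we put
\[
\Phi_y=\{\alpha\in\Phi\mid(\alpha,y)\in\ZZ\}.
\]
We recall some facts from \cite[V, \S3 and VI, \S2]{Bourbaki}. The Dynkin
diagram of $\Phi_y$ is obtained by deleting one node from the extended
diagram of $\Phi$. Let $m(y)$ be the coefficient of this node in the linear
relation between the nodes. Then $Q/Q(\Phi_y)$ is cyclic of order $m(y)$ and
is generated by the deleted root. Dually, $P(\Phi_y)/P$ is cyclic of order
$m(y)$ and is generated by $y$.

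Suppose that $x\in V$ satisfies \eqref{eq:Q} for a subgroup
$\Gamma\subset\Aut(\Phi)$. Then
\begin{equation}\label{eq:affine}
\gamma*y=\gamma y+(x-\gamma x)
\end{equation}
is an action of $\Gamma$ by elements of $\Aut(\Phi)\ltimes Q$. It fixes $x$,
and so it permutes the vertices of the facet containing $x$. A point $y$ is
fixed by this action if and only if $x-y\in V^\Gamma$.

\begin{lem}\label{lem:vertex}
If $\Gamma\subset W$ and $x$ satisfies \eqref{eq:Q}, there is a vertex $y$
such that $x-y\in V^\Gamma$ and $\Gamma\subset W(\Phi_y)$.
\end{lem}

\begin{proof}
The action \eqref{eq:affine} is by elements of the affine Weyl group. Such an
element, if it fixes $x$, fixes every vertex $y$ of the facet containing $x$.
The stabilizer of $y$ is generated by the reflections in the hyperplanes
through $y$.
\end{proof}

\begin{prop}\label{prop:E6}
Let $\Phi$ be of type $E_6$ and let $\Gamma$ be any subgroup of $\Aut(\Phi)$.
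If $x$ satisfies \eqref{eq:Q} and is trivial on every cyclic subgroup of
$\Gamma$, then $nx$ is trivial on $\Gamma$ for some $n$ prime to $3$.
\end{prop}

\begin{proof}
Let $D$ be a Sylow $3$-subgroup of $\Gamma$. It lies in $W$. It is enough to
show that $2x$ is trivial on $D$. For if $u\in2x+P$ is fixed by $D$, the sum
of the vectors $\gamma u$ over $\gamma\in\Gamma/D$ is fixed by $\Gamma$ and
lies in $2[\Gamma:D]x+P$.

By Lemma~\ref{lem:vertex} we may assume that $x$ is a vertex and that
$D\subset W(\Phi_x)$. If $m(x)\le2$, then $2x\in P$. Otherwise $m(x)=3$,
$\Phi_x$ has type $3A_2$, and $D\subset(\ZZ/3)^3$. An element with three
nontrivial components fixes no nonzero vector. Since $x\notin P$, such an
element cannot lie in $D$. Thus $D$ is the union of the kernels $D_1$, $D_2$,
$D_3$ of the three projections. A proper subgroup contains at most one third
of the elements of $D$, and all the $D_i$ contain the identity. Hence $D=D_i$
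for some $i$.

It follows that $D$ fixes a fundamental weight $\varpi$ of the $i$-th
component of $\Phi_x$. We have $(\varpi,\varpi)=2/3$, whereas the nonzero
vectors of $P$ have square length at least $4/3$. So $\varpi$ generates the
group $P(\Phi_x)/P$ of order $3$, and $x\in\pm\varpi+P$.
\end{proof}

\begin{thm}\label{thm:E6}
If $G$ has type $E_6$, inner or outer, every homogeneous space of maximal
rank satisfies the Hasse principle.
\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:criterion} and \ref{prop:E6} with
Lemma~\ref{lem:trivial}.
\end{proof}

The proof rests on the fact that a $3$-group is not a union of three proper
subgroups. For the prime $2$ this fails, and we must keep track of orbits. An
orbit will be called \emph{odd} if its length is odd.

\begin{lem}\label{lem:odd}
A group $D$ of signed permutations of a basis $e_1,\dots,e_n$ fixes an
integral vector with odd sum of coordinates if and only if it has an odd
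orbit on $\{\pm e_1,\dots,\pm e_n\}$.
\end{lem}

\begin{proof}
The sum of the elements of an odd orbit is such a vector. Conversely, write a
fixed integral vector as $\sum n_ee$, where $e$ runs over the $\pm e_i$, with
$n_e\geq0$ and $n_en_{-e}=0$. The function $e\mapsto n_e$ is constant on
orbits, so if $\sum n_e$ is odd there is an odd orbit.
\end{proof}

\section{Triality and maximal tori}

Let $\Phi$ be of type $D_4$. If $\beta_0,\beta_1,\beta_2,\beta_3$ are mutually
orthogonal roots, then
\begin{align*}
P&=\Bigl\{\tfrac12\textstyle\sum n_i\beta_i\Bigm| n_i\in\ZZ,\
  \sum n_i\text{ even}\Bigr\},\\
Q&=\Bigl\{\tfrac12\textstyle\sum n_i\beta_i\Bigm| n_i\in\ZZ,\
  n_0\equiv n_1\equiv n_2\equiv n_3\bmod2\Bigr\}.
\end{align*}
The nonzero classes in $P/Q$ are those of $\pi_i=\frac12(\beta_0+\beta_i)$,
for $i=1$, $2$, $3$. Let $s$ be the reflection in $\beta_0$. Let $\Vier_4$ be
the Klein group which fixes $\beta_0$ and changes an even number of signs
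among $\beta_1,\beta_2,\beta_3$. Let $\tau$ be the automorphism which fixes
$\beta_0$ and permutes $\beta_1,\beta_2,\beta_3$ cyclically. Then
$\Vier_4\rtimes\langle\tau\rangle$ is the alternating group $\Alt_4$, acting
as the group of rotations of a tetrahedron.

We call a subgroup of $\Aut(\Phi)$ \emph{tetrahedral} if it equals
$\langle s\rangle\times\Alt_4$ for some choice of the $\beta_i$. Its image in
$\Aut(\Phi)/W=\Sym_3$ has order $3$, and $s$ is the only reflection which it
contains. It determines the line $\QQ\beta_0$ and the set of the three other
lines $\QQ\beta_i$, since these are the eigenlines of
$\langle s\rangle\times\Vier_4$.

\begin{prop}\label{prop:D4}
Let $\Gamma\subset\Aut(\Phi)$ be a subgroup whose image in $\Sym_3$ has order
$3$ or $6$. Suppose that $x$ satisfies \eqref{eq:Q} and is trivial on every
cyclic subgroup of $\Gamma$, but that $3x$ is not trivial on $\Gamma$. Then
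$\Gamma$ is tetrahedral and $x\in V^\Gamma+\frac12\beta_0+Q$.
\end{prop}

\begin{proof}
An alcove has four vertices in $P$, one in each class modulo $Q$, and a fifth
vertex with $m=2$. The action \eqref{eq:affine} preserves $P$ and $Q$, and it
permutes the three nonzero classes of $P/Q$ transitively. Consider the
vertices of the facet containing $x$. If one of them lies in $Q$, it is
fixed. If they all lie in $P\setminus Q$, there are three of them and their
barycenter is a fixed point in $\frac13P$. In both cases $3x$ would be
trivial on $\Gamma$. So the facet has a vertex $y$ with $m(y)=2$. This vertex
is fixed, and $x-y\in V^\Gamma$.

The set $\Phi_y$ consists of four mutually orthogonal pairs $\pm\beta_i$, and
$y=\frac12\sum n_i\beta_i$ with $\sum n_i$ odd. We number the roots so that
$y\equiv\frac12\beta_0\bmod Q$. The group $\Gamma$ preserves $\Phi_y$ and the
class of $y$ modulo $Q$. Hence it acts on $\beta_0$ by a character
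$\varepsilon$, and it permutes the three other lines as it permutes the
classes of the $\pi_i$, that is, transitively. By Lemma~\ref{lem:odd}, every
element of $\Gamma$ has an odd orbit on $\Phi_y$, while $\Gamma$ itself has
none. In particular $\varepsilon\neq1$.

The group $\Gamma$ contains an element of order $3$. After changing the signs
of some $\beta_i$ we may assume that this element is $\tau$. Let
$N\subset\Gamma$ be the subgroup which preserves each of the four lines, and
let $U$ be the span of $\beta_1,\beta_2,\beta_3$.

Suppose first that $N$ acts on $U$ by scalars. Then $\langle\tau\rangle$ is
normal in the image of $\Gamma$ in $\mathrm{GL}(U)$, so $\Gamma$ acts on
$\beta_1+\beta_2+\beta_3$ by a character $\varepsilon'$. An element with
$\varepsilon=\varepsilon'=-1$ interchanges $\{\beta_0,\dots,\beta_3\}$ with
its negative and has no odd orbit. Thus
$\Gamma=\ker\varepsilon\cup\ker\varepsilon'$. As a group is not the union of
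two proper subgroups, we get $\varepsilon'=1$. But then
$\{\beta_1,\beta_2,\beta_3\}$ is an odd orbit of $\Gamma$, a contradiction.

So some element of $N$ is not a scalar on $U$. Its commutator with $\tau$ is
a nontrivial element of $\Vier_4$, whence $\Vier_4\subset\Gamma$. Let
$\gamma\in\Gamma$ with $\varepsilon(\gamma)=-1$. If $\gamma$ interchanged two
of the three lines, some element of $\gamma\Vier_4$ would act by $-1$ on the
third line, and it would have no odd orbit. Therefore all elements which
induce a transposition lie in $\ker\varepsilon$. If there were any, they
would generate $\Gamma$, contrary to $\varepsilon\ne1$. Hence
$\Gamma=N\langle\tau\rangle$, and $\varepsilon$ is nontrivial on $N$.

Finally let $\gamma\in N$ with $\varepsilon(\gamma)=-1$. If $\gamma$ had
determinant $-1$ on $U$, the coset $\gamma\Vier_4$ would contain $-1$, which
has no odd orbit. Thus $N\setminus\ker\varepsilon=s\Vier_4$, and
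$N=\langle s\rangle\times\Vier_4$.
\end{proof}

\subsection{The obstruction}
Let $G$ be trialitarian, with associated cubic field $L$. A nonzero character
of $Z$ defined over $L$ maps $t$ to a class $E\in\Br(L)$, the class of the
\emph{Allen algebra} of $G$. The center is the kernel of the norm map
$R_{L/k}(\mu_2)\to\mu_2$, and $t\mapsto E$ identifies $H^2(k,Z)$ with the
group of classes such that $2E=0$ and $\Cor_{L/k}E=0$.

If $\Gamma$ is tetrahedral, then $L/k$ is cyclic and
$W_H\subset\langle s\rangle$. The Galois group acts transitively on
$\{\pm\beta_1,\pm\beta_2,\pm\beta_3\}$. This $\GG$-set corresponds to a sextic
field $L'$, which is a quadratic extension of $L$.

\begin{thm}\label{thm:D4}
Let $G$ be of type ${}^3D_4$ or ${}^6D_4$, and let $X$ be a homogeneous space
of maximal rank with points over all completions of $k$. Then $X$ has no
rational point if and only if the following three conditions hold:
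\begin{enumerate}
\item[(a)] $\Gamma$ is tetrahedral;
\item[(b)] every $\Gamma_v$ whose projection to $\Alt_4$ contains $\Vier_4$
  fixes $\beta_0$;
\item[(c)] $\sum_w\inv_wE\neq0$, where $w$ runs over the places of $L$ which
  split in $L'$.
\end{enumerate}
In particular the Hasse principle always holds in type ${}^6D_4$.
\end{thm}

\begin{proof}
If $X(k)=\emptyset$, there is $x\in\XX$ with $r(x)\ne0$. By
Lemma~\ref{lem:trivial} and Proposition~\ref{prop:D4}, condition (a) holds
and we may assume that $x\equiv\frac12\beta_0\bmod Q$.

Assume (a). A subgroup of $\Alt_4$ has an odd orbit on
$\{\pm\beta_1,\pm\beta_2,\pm\beta_3\}$ if and only if it does not contain
$\Vier_4$. By Lemma~\ref{lem:odd}, condition (b) therefore says that
$\frac12\beta_0$ is trivial on every $\Gamma_v$. So (b) is necessary for the
existence of $x$. If (b) holds, then $\frac12(\beta_1+\beta_2+\beta_3)$ lies
in $\XX$ and is congruent to $\frac12\beta_0$ modulo $Q$.

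It remains to show that $r(x)$ is the sum in (c) for every $x\in\XX$ with
$x\equiv\frac12\beta_0\bmod Q$. We compare the two sums place by place,
according to the projection of $\Gamma_v$ to $\Alt_4$.

If the projection has order $1$ or $3$, then $\Gamma_v$ fixes a vector
$\frac12(\pm\beta_1\pm\beta_2\pm\beta_3)$, and we may take $\omega_v\in Q$.
All places $w$ above $v$ split in $L'$, and their invariants add up to
$\inv_v\Cor_{L/k}E=0$.

If the projection has order $2$, then $\Gamma_v$ fixes $\beta_i$ for exactly
one $i\in\{1,2,3\}$, and we may take
$\omega_v=x-\frac12\beta_i\equiv\pi_i\bmod Q$. The place $v$ splits in $L$.
The only place $w$ above it which splits in $L'$ corresponds to the line
$\QQ\beta_i$, and $\inv_wE=\inv_v\pi_i(t)$.

If the projection contains $\Vier_4$, then $\Gamma_v$ fixes $\frac12\beta_0$
and we may take $\omega_v\in Q$. No place above $v$ splits in $L'$.
\end{proof}

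\subsection{Tori which embed only locally}
The three conditions can be met, and the failure cannot be repaired by
changing the orientation or the root system.

\begin{thm}\label{thm:D4example}
For every cyclic cubic extension $L/k$ there are a simply connected group $G$
of type ${}^3D_4$ with cubic field $L$ and a $k$-torus $T$ of dimension $4$
with the following properties. Over every completion of $k$, the torus $T$ is
isomorphic to a maximal torus of $G$. Over $k$ it is not.
\end{thm}

\begin{proof}
Let $\sigma$ generate $\Gal(L/k)$. Choose $a\in L^\times$ with valuations $1$,
$0$, $0$ at the three places above some finite place which splits in $L$. The
element $a\sigma(a)$ is not a square and its norm is a square. Hence the
Galois closure $\tilde L$ of $L'=L\bigl(\sqrt{a\sigma(a)}\bigr)$ has group
$\Alt_4$. Let $v_0$, $v_1$ be two finite places, unramified in $\tilde L$,
with Frobenius of order $2$. Let $e\in k^\times$ be a nonsquare at $v_0$ and a
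square at $v_1$ and at all places which ramify in $\tilde L$. The field
$\tilde L(\sqrt e)$ defines a surjection of $\GG$ onto a tetrahedral group.
By Theorem~\ref{thm:GR} this action is realized by a maximal torus $T$ of the
quasi-split group $G_0$ with cubic field $L$. Condition (b) of
Theorem~\ref{thm:D4} holds by the choice of $e$.

Let $E\in\Br(L)$ have invariant $\frac12$ at the following four places, and
invariant $0$ elsewhere: the place above $v_0$ which splits in $L'$, one
other place above $v_0$, and the two places above $v_1$ which do not split in
$L'$. Then $\Cor_{L/k}E=0$, so $E$ defines a class $t\in H^2(k,Z)$.

We check \eqref{eq:local} at $v_0$ and $v_1$. In each case let $\beta_i$,
$i\ne0$, be the root fixed by the decomposition group. At $v_0$ we have
$P^{\Gamma_v}=\ZZ\beta_i\subset Q$. At $v_1$ the image of $P^{\Gamma_v}$ in
$P/Q$ is generated by $\pi_i$, and $\pi_i(t)=0$. Proposition~\ref{prop:construct}
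now gives $G={}_zG_0$ such that $X={}_z(G_0/T)$ has points everywhere
locally. The sum in (c) equals $\frac12$. Thus $X(k)=\emptyset$, and
$\delta\neq0$ by Theorem~\ref{thm:B}.

Suppose that $T'$ is a maximal torus of $G$ and that $f\colon T'\to T$ is an
isomorphism. By \eqref{eq:necessary}, applied to $G/T'$, the image of $t$ in
$H^2(k,T')$ is zero. The restriction of $f$ to $Z$ is dual to a
$\Gamma$-equivariant surjection $P\to P/Q$. As $\langle s\rangle\times\Vier_4$
acts trivially on $P/Q$, this surjection kills all the $\beta_j$. It then
maps $\frac12\sum\beta_j$ to a $\Gamma$-fixed element of $P/Q$, that is, to
zero. So it factors through $P/Q$. Consequently $f$ restricts to an
automorphism $\varphi$ of $Z$, and $\varphi(t)$ has trivial image in
$H^2(k,T)$. The group $\Aut_k(Z)$ has order $3$ and permutes the $\pi_j$
cyclically. At $v_1$ we have $\pi_j(t)=0$ for $j=i$ only, and this forces
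$\varphi=1$. Hence $\delta=0$, a contradiction.
\end{proof}

\section{The Weyl group of $E_7$}

Let $G$ be of type $E_7$. Then $\Aut(\Phi)=W$ and $P/Q$ has order $2$, so $t$
is the class $A\in\Br(k)$ of the Tits algebra. We consider the subsystems
$\Sigma=\Phi_y$ of type $D_6+A_1$ or $2A_3+A_1$, and attach to each of them
two $W(\Sigma)$-sets $\Omega'$ and $\Omega''$.

For type $D_6+A_1$, let $\pm\alpha$ be the roots of $A_1$. The roots outside
$\Sigma$ are the vectors $\pm\frac12\alpha+h$, where $h$ runs over the $32$
weights of one half-spin representation of $D_6$. We let $\Omega'$ consist of
$\pm\frac12\alpha$ and these $32$ weights, and $\Omega''$ of the $12$ weights
of the vector representation of $D_6$. For type $2A_3+A_1$, we let $\Omega'$
and $\Omega''$ be the sets of four elements permuted by the two factors
$W(A_3)=\Sym_4$.

We call $\Sigma$ \emph{critical} for $X$ if $\Gamma\subset W(\Sigma)$ and every
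$\Gamma_v$ has an odd orbit on $\Omega'\sqcup\Omega''$. When $H$ is a torus,
$\Omega'\sqcup\Omega''$ corresponds to an \'etale $k$-algebra of dimension
$46$ or $8$. The second condition then says that this algebra has a place of
odd degree above every place of $k$.

\begin{thm}\label{thm:E7}
Let $G$ be of type $E_7$, and let $X$ be a homogeneous space of maximal rank
with points over all completions of $k$. Then $X$ has a rational point if and
only if, for every critical subsystem $\Sigma$,
\begin{equation}\label{eq:E7}
\sum_v\inv_vA=0,
\end{equation}
where $v$ runs over the places such that $\Gamma_v$ has an odd orbit on
$\Omega''$.
\end{thm}

\begin{proof}
Formula \eqref{eq:r} defines $r(x)$ for every $x\in V$ which satisfies
\eqref{eq:Q} and is trivial on all the $\Gamma_v$. It is the sum of the
$\inv_vA$ over the places with $\omega_v\notin Q$. Since $W$ acts trivially on
$P/Q$, adding a vector of $P$ to $x$ preserves these conditions, and by the
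reciprocity law it does not change $r(x)$. Subtracting one of the $\omega_v$
brings $x$ into $\XX$. Thus, by Proposition~\ref{prop:criterion} and
Lemma~\ref{lem:vertex}, $X$ has a rational point if and only if $r(x)=0$ for
all vertices $x$ which are trivial on all the $\Gamma_v$ and satisfy
$\Gamma\subset W(\Phi_x)$. Note that this inclusion implies \eqref{eq:Q}. We
go through the possible types of $\Sigma=\Phi_x$.

If $m(x)$ is $1$ or $3$, then $3x\in P$ and $r(x)=0$.

If $\Sigma$ has type $A_7$, then $P(\Sigma)/Q$ is cyclic of order $4$ and
generated by $x$, so $2x\in P\setminus Q$. If $\Gamma_v$ fixes $x-\omega_v$,
it also fixes the opposite vector $x-(2x-\omega_v)$. One of $\omega_v$ and
$2x-\omega_v$ lies in $Q$. Hence $r(x)=0$.

Let $\Sigma$ be of type $D_6+A_1$. We may replace $x$ by $\frac12\alpha$,
which has the same class modulo $P$. Write the elements of
$P(\Sigma)/Q(\Sigma)$ as pairs $(n,c)$, where $n\in\ZZ/2$ and $c$ is one of
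the four classes $0$, $c_{\mathrm v}$, $c_+$, $c_-$ of $D_6$. Here
$c_{\mathrm v}$ is the vector class and $c_+$ is the class of the $32$ weights
above. The lattice $Q$ is generated over $Q(\Sigma)$ by the class $(1,c_+)$.
Pairing with this class shows that $x+P$ is the union of the classes
\[
(1,0),\quad(0,c_+),\quad(0,c_{\mathrm v}),\quad(1,c_-),
\]
of which the first two make up $x+Q$. The sum of an odd orbit of $\Gamma_v$ on
$\Omega'$ is thus a fixed vector in $x+Q$. The sum of an odd orbit on
$\Omega''$ is a fixed vector in $x+P$ outside $x+Q$.

Conversely, suppose that $\Gamma_v$ fixes a vector $u\in x+P$. If $n=1$, then
$\Gamma_v$ fixes $\alpha$. If $u$ has class $(0,c_{\mathrm v})$, then
$\Gamma_v$ has an odd orbit on $\Omega''$ by Lemma~\ref{lem:odd}. If $u$ has
class $(0,c_+)$, replace each of its six standard coordinates in $D_6$ by
$\pm\frac12$ according to its sign, and drop the component along $\alpha$.
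This gives a fixed half-spin weight $u'$. Either $u'\in\Omega'$, or $u-u'$ has
class $(0,c_{\mathrm v})$ and we are in the previous case. Therefore $x$ is
trivial on all the $\Gamma_v$ if and only if $\Sigma$ is critical, and then
$r(x)$ is the sum in \eqref{eq:E7}.

Finally let $\Sigma$ be of type $2A_3+A_1$. The deleted node is joined to an
end of each of the three components. So we may identify
$P(\Sigma)/Q(\Sigma)$ with $\ZZ/4\times\ZZ/4\times\ZZ/2$ in such a way that
$Q$ is generated over $Q(\Sigma)$ by the class $(1,1,1)$. We identify
$\Omega'$ and $\Omega''$ with the sets of shortest vectors in the classes
$(1,0,0)$ and $(0,1,0)$. The pairing of $(a,b,c)$ with $(1,1,1)$ is
\[
\tfrac14\bigl(3(a+b)+2c\bigr)\bmod\ZZ ,
\]
and $P$ is its kernel. Changing $x$ by a sign and by a vector of $P$, we may
assume that $x\in\Omega'$. The vectors of $\Omega''$ then lie in $x+P$ but not
in $x+Q$. Up to sign, the sum of an odd orbit of $\Gamma_v$ on $\Omega'$ is a
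fixed vector in $x+Q$, and the sum of an odd orbit on $\Omega''$ is a fixed
vector in $x+P$ outside $x+Q$.

Conversely, a vector of $x+P$ has $a+b$ odd. Suppose that it is fixed by
$\Gamma_v$ and that $a$, say, is odd. Its first component is uniquely of the
form $\sum_{e\in\Omega'}n_ee$ with integers $n_e$ of minimum $0$. The function
$e\mapsto n_e$ is constant on orbits and $\sum n_e\equiv a\bmod 4$, so there
is an odd orbit. Again $x$ is trivial on all the $\Gamma_v$ if and only if
$\Sigma$ is critical, and $r(x)$ is the sum in \eqref{eq:E7}.
\end{proof}

\begin{example}
The conditions \eqref{eq:E7} are not automatic. Let $k=\QQ$ and let $\Sigma$
be of type $2A_3+A_1$. Define an action $\GG\to W(\Sigma)=
\Sym_4\times\Sym_4\times\Sym_2$ by the three \'etale algebras
\[
\QQ(\sqrt{13})\times\QQ(\sqrt{17}),\qquad
\QQ(\sqrt{221})\times\QQ(\sqrt{221}),\qquad \QQ(\sqrt2),
\]
the first two corresponding to $\Omega'$ and $\Omega''$. Let $T$ be a maximal
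torus of the split group with this action. At every place one of $13$, $17$
and $221$ is a square, so $\Sigma$ is critical.

Let $A$ be the quaternion algebra ramified exactly at $3$ and $5$. At $3$
there is an odd orbit on $\Omega'$ only, and at $5$ on $\Omega''$ only. At both
places $2$ is not a square. A vector of $P^{\Gamma_v}$ at these places
therefore has $c=0$, hence $a+b\equiv0\bmod4$, and one of $a$, $b$ is even.
Its class is $(0,0,0)$ or $(2,2,0)$, so it lies in $Q$. By
Proposition~\ref{prop:construct} there is a group $G$ of type $E_7$ with Tits
algebra $A$ such that $X={}_z(G_0/T)$ has points over all completions of
$\QQ$. The sum in \eqref{eq:E7} is $\inv_5A=\frac12$, so $X(\QQ)=\emptyset$.
\end{example}

In all the cases of failure the group $\Gamma$ preserves a pair of opposite
roots. This gives an analogue for exceptional groups of the results of
\cite{PR10} on embeddings of fields.

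\begin{cor}
Let $G$ be of type ${}^3D_4$, ${}^6D_4$, $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. A
homogeneous space of maximal rank satisfies the Hasse principle if $\Gamma$
preserves no pair of opposite roots. In particular the principle holds for
the oriented embeddings of a torus which has no proper nontrivial
$k$-subtorus.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:E8} and Theorems~\ref{thm:E6}, \ref{thm:D4} and
\ref{thm:E7}. A tetrahedral group preserves $\{\pm\beta_0\}$, and the Weyl
group of a critical subsystem preserves its component $A_1$.
\end{proof}

\end{document}
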